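\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Measurable Sets That Bisect Every Ball of a Given Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Pompeiu problem for sets. First, we show that in every dimension $d\ge3$ there is a Borel set which occupies exactly half of the volume of every ball of radius one. Second, we show that any sequence of concentric spheres in $\R^3$ whose radii are sufficiently close to an arithmetic progression carries the spectrum of a function with values $\pm1$, and that such functions approximate all small superpositions of Herglotz waves in the weak$^*$ topology.
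\end{abstract}

\section{Introduction}

This article concerns a question on the border of integral geometry and harmonic analysis: can a measurable set $A\subset\R^d$ occupy exactly half of every ball of a given radius? Equivalently, can a function with values $\pm1$ have integral zero over all these balls? On the line, a periodic union of intervals does this. In higher dimensions the spectrum of such a function must lie on countably many spheres, whose radii are proportional to the zeros of a Bessel function, and the elementary solutions with such a spectrum are smooth.

The question for general functions goes back to Pompeiu \cite{Pom}. Chakalov \cite{Cha} observed that suitable plane waves integrate to zero over all discs of a fixed radius. Brown, Schreiber and Taylor \cite{BST} showed that no such phenomenon occurs for the congruent copies of a polygon, and Zalcman \cite{Zal} proved that it disappears when two generic radii are used together. Uniqueness and growth theorems for a single radius can be found in John \cite{Joh}, Thangavelu \cite{Tha} and Volchkov \cite{Vol}.

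Much less is known when the unknown function has to be an indicator. Finitely many sets of finite measure can always be bisected simultaneously, by Lyapunov's convexity theorem \cite{Lya}, but a continuum of conditions may be impossible to meet. For example, Jackson and Mauldin \cite{JM} constructed a planar set meeting every congruent copy of $\Z^2$ exactly once, whereas Kolountzakis and Wolff \cite{KW} proved that no measurable set has the corresponding property for $\Z^d$, $d\ge3$.

On the spectral side, Nazarov and Olevskii \cite{NO} and Kislyakov and Perstneva \cite{KP} constructed indicator functions with very sparse spectrum. Their sets have finite measure, so the spectra have positive measure, and the constructions do not apply to a union of spheres. In the discrete setting, a finitely valued stationary sequence with a spectral gap is periodic; see Borichev, Sodin and Weiss \cite{BSW}. We are not aware of an earlier answer to our question in any dimension $d\ge2$.

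Our first main result answers it affirmatively for all $d\ge3$. The plane, and volume fractions other than one half, are not settled here. Our second main result shows that the Bessel zeros matter only through their asymptotic spacing, and that two-valued solutions are abundant.

We start from a smooth solution $f$ with $|f|<1$ and add rapidly oscillating solutions until the defect $1-f^2$ disappears. This is the pattern of Aleksandrov's construction of inner functions \cite{Ale} and of convex integration in the form given by De Lellis and Sz\'ekelyhidi \cite{DS}. The difficulty is that the oscillations cannot be localized. A wave that is present at $x$ and travels in direction $\omega$ reappears at every point of the chain $x+\Z\omega$. We therefore preserve, at every stage, an exact representation of the defect as the projection of a positive density on the space of chains. The waves are added at random in many small rounds, in the manner of R\"odl's nibble \cite{Rod}, and the independence of the values along a generic chain allows us to restore the representation.

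Section \ref{sec:prel} fixes the notation and introduces waves and chains. Sections \ref{sec:balls} and \ref{sec:spec} contain the results on balls and on general spectra. All proofs are collected in Section \ref{sec:proofs}, and the Appendix records a stationary phase estimate.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $B_R$ for the closed ball of radius $R$ about the origin of $\R^3$, and $\mathrm{d}\omega$ for the uniform probability measure on $S^2$. All functions are Borel. We put
\[
\jp{x}=(1+|x|^2)^{1/2},\qquad \|h\|_*=\sup_{x\in\R^3}\jp{x}^{3/2}|h(x)|.
\]
Identities between functions hold at every point unless we say otherwise.

\subsection{Herglotz waves}

Let $0<k_1<k_2<\cdots$ be given. We denote by $\W$ the space of real parts of finite sums of functions
\[
x\mapsto\int e^{ik_nx\cdot\omega}a(\omega)\dd\omega,\qquad a\in C^\infty(S^2;\mathbb{C}),\ n\ge1.
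\]
This space is translation invariant. By \eqref{eq:sp} in the Appendix, each of its elements is continuous and $\mathrm{O}(\jp{x}^{-1})$.

\subsection{Chains}

A \emph{chain} is a set $x+\Z\omega$ with $x\in\R^3$ and $\omega\in S^2$. A \emph{chain density} is a bounded real function $e(x,\omega)$, of arbitrary sign, that depends only on the set $x+\Z\omega$. We define
\[
Pe(x)=\int e(x,\omega)\dd\omega,\qquad Sh(x,\omega)=\sum_{j\in\Z}h(x+j\omega),\qquad M_jh(x)=\int h(x+j\omega)\dd\omega,
\]
and $\M=\sum_{j\ne0}M_j$, so that $PSh=h+\M h$. We use the following elementary facts.
\begin{enumerate}
\item A chain has at most $2R+1$ points in a ball of radius $R$.
\item The sum of $\jp{y}^{-2}$ over the points $y$ of a chain is bounded by an absolute constant.
\item For $R\ge1$, the directions $\omega$ for which $x+\R\omega$ meets $B_R$ have measure at most $CR^2\jp{x}^{-2}$.
\end{enumerate}
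We call $f\in\W$ \emph{admissible} if
\[
1-f^2=Pe\quad\text{for a chain density $e$ with }\inf e>0.
\]
An admissible function satisfies $\sup|f|<1$. The zero function is admissible.

\section{Sets that bisect every ball}\label{sec:balls}

\begin{theorem}\label{thm:ball}
Let $d\ge3$ and $r>0$. There is a Borel set $A\subset\R^d$ such that
\[
\mathrm{Leb}(A\cap B)=\tfrac12\,\mathrm{Leb}(B)
\]
for every ball $B\subset\R^d$ of radius $r$.
\end{theorem}

\begin{remark}
The set $A$ and its complement have the same convolution with the indicator of a ball. Hence averaging over balls of one radius loses information even for binary images.
\end{remark}

\begin{remark}
No union of parallel slabs has this property in $\R^3$. Indeed, let $r=1/2$ and let $f(x_1)$ take the values $\pm1$. Differentiating $f*(1/4-t^2)_+=0$ twice gives
\[
f(t+\tfrac12)+f(t-\tfrac12)=2\int_{t-1/2}^{t+1/2}f(s)\dd s\quad\text{a.e.}
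\]
The left side is an integer and the right side is continuous, so both are constant. Then $f(t+\frac12)=f(t-\frac12)$ a.e., so $f$ is constant, which is impossible.
\end{remark}

\begin{remark}
In $\R^d$ the square of a Herglotz wave decays like $|x|^{1-d}$. Our argument needs this to be summable along chains, which excludes $d=2$. For a volume fraction other than $1/2$, the defect contains a term linear in $f$, which is not summable along chains in $\R^3$ either.
\end{remark}

\section{Two-valued functions with spectrum on spheres}\label{sec:spec}

Theorem \ref{thm:ball} is a consequence of a statement about the space $\W$. It requires only the following condition on the radii.

\begin{assumption}\label{as}
As $n\to\infty$, $k_{n+1}-k_n=2\pi+\mathrm{o}(1/n)$.
\end{assumption}

Any other positive limiting gap reduces to $2\pi$ by scaling.

\begin{theorem}\label{thm:spec}
There is an absolute constant $c_0>0$ with the following property. Suppose that Assumption \ref{as} holds. Let $u\in\W$ satisfy $|u|\le c_0\jp{x}^{-3/4}$, let $\psi_1,\dots,\psi_q\in L^1(\R^3)$ and let $\varepsilon>0$. Then there is a function $f:\R^3\to\{-1,1\}$ which is the limit in $L^2_{\mathrm{loc}}$ of a sequence in $\W$ bounded by one, and
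\[
\Big|\int\psi_a\,(f-u)\dd x\Big|\le\varepsilon,\qquad a=1,\dots,q.
\]
In particular, the distributional Fourier transform of $f$ is supported in $\bigcup_n\{|\xi|=k_n\}$.
\end{theorem}

\begin{example}[Bessel zeros]\label{ex}
Let $j_{\nu,n}$ be the $n$th positive zero of $J_\nu$. McMahon's expansion \cite[\S15.53]{Wat} reads
\[
j_{\nu,n}=\beta-\frac{4\nu^2-1}{8\beta}+\mathrm{O}(\beta^{-3}),\qquad\beta=\Big(n+\frac\nu2-\frac14\Big)\pi.
\]
Hence $k_n=2j_{\nu,n}$ satisfies Assumption \ref{as}. The choice $\nu=d/2$ leads to Theorem \ref{thm:ball}. In the same way, $\nu=d/2-1$ gives a subset of $\R^d$, $d\ge3$, that bisects the area of almost every sphere of a given radius.
\end{example}

The inductive step behind Theorem \ref{thm:spec} is as follows.

\begin{proposition}\label{prop}
Suppose that Assumption \ref{as} holds. Let $f$ be admissible, let $R\ge1$ and $\varepsilon>0$, and let $\psi_1,\dots,\psi_q\in L^1(\R^3)$. Then there is an admissible $f'$ such that
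\begin{description}
\item[i.] $\int_{B_{R+1}}(1-f'^2)\dd x\le\varepsilon$;
\item[ii.] $\int_{B_R}(f'-f)^2\dd x\le4\int_{B_R}(1-f^2)\dd x+\varepsilon$;
\item[iii.] $|\int\psi_a(f'-f)\dd x|\le\varepsilon$ for $a=1,\dots,q$.
\end{description}
\end{proposition}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes an absolute constant whose value may vary, unless a dependence is indicated.

\subsection{Technical lemmas}

The first lemma removes an error that is bounded and concentrated on a very small set, without destroying positivity.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $C_0$ such that the following holds for $\delta\in(0,1/2]$, $Q\ge2$ and $s\in(0,1)$. Let $e$ be a chain density and $c$ a function on $\R^3$, both with values in $[\delta,1/\delta]$. Suppose that $r=c-Pe$ vanishes outside $B_Q$ and that $\|r\|_{L^2}\le(\delta s/Q)^{C_0}$. Then there is a chain density $e'$ with
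\[
\delta^3/2\le e'\le2\delta^{-3},\qquad\|c-Pe'\|_*\le s.
\]
\end{lemma}

\begin{proof}
Let $Q'=(C\delta^{-3}Q^2/s)^2$, with $C$ large, and $a=\delta^3s/(3\jp{Q'}^{3/2})$. Put
\[
E=\{|r|>a\}\subset B_Q,\qquad F=\{y\in B_{Q'}:\M\1_E(y)>a\}.
\]
For $j,l\ne0$, the operator $M_jM_l$ is the convolution with a density bounded by $(8\pi|jl||x|)^{-1}$. Therefore $M_jM_l\1_E\le C\,\mathrm{Leb}(E)^{2/3}$. For $x\in B_Q$ this gives
\[
\M\1_F(x)\le a^{-1}\sum_{0<|j|,|l|\le2Q'}M_jM_l\1_E(x)\le Ca^{-1}Q'^2\big(a^{-2}\|r\|_{L^2}^2\big)^{2/3}.
\]
Both $Q'$ and $1/a$ are bounded by fixed powers of $Q/(\delta s)\ge4$. We can thus choose $C_0$ so that $\M\1_F\le a$ on $B_Q$.

Say that $x\in E$ \emph{owns} a chain through $x$ if the other points of the chain avoid $F$ and, in case $x\notin F$, also avoid $E$. A chain has at most one owner: two owners would both lie outside $F$, and each would then exclude the other. Let $W_x$ be the set of directions of the chains owned by $x$. Its complement has measure at most
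\[
\M\1_F(x)+\1_{\{x\notin F\}}\M\1_E(x)\le2a\le\delta^2/2.
\]
Hence
\[
\lambda(x):=1+\frac{r(x)}{\int_{W_x}e(x,\omega)\dd\omega}=\frac{c(x)-\int_{W_x^c}e(x,\omega)\dd\omega}{\int_{W_x}e(x,\omega)\dd\omega}\in[\delta^2/2,\,2/\delta^2].
\]
Set $e'=\lambda(x)e$ on the chains owned by $x$, and $e'=e$ on chains without an owner. Then $e'$ has the stated bounds, and
\[
c-Pe'=r\1_{E^c}-\ell,
\]
where $\ell(y)$ is the integral of $e'-e$ over the chains through $y$ that are owned by another point.

There are no such chains if $y\in F$. If $y\in B_{Q'}\setminus F$, then $|\ell(y)|\le2\delta^{-3}\M\1_E(y)\le2\delta^{-3}a$. Outside $B_{Q'}$ we have $|\ell(y)|\le C\delta^{-3}Q^2\jp{y}^{-2}$. The choice of $Q'$ and $a$ now yields $\|c-Pe'\|_*\le s$.
\end{proof}

Next, we invert $P$ on decaying functions. No regularity is assumed, which is essential because the lemma will be applied to functions that oscillate at uncontrolled frequencies.

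\begin{lemma}\label{lem:inv}
There is an absolute constant $C_*\ge1$ such that every $h$ with $\|h\|_*<\infty$ equals $Pe$ for a chain density $e$ with $\|e\|_\infty\le C_*\|h\|_*$.
\end{lemma}

\begin{proof}
We shall prove the following claim. If $R\ge2$, $s\in(0,1)$ and $|h|\le\1_{B_R}$, then there is a chain density $e$ with
\begin{equation}\label{eq:claim}
\|e\|_\infty\le CR\log(R/s),\qquad\|h-Pe\|_*\le s.
\end{equation}
This suffices. Split a general $h$ over $B_2$ and the dyadic annuli $B_R\setminus B_{R/2}$, on which $|h|\le CR^{-3/2}\|h\|_*$. Apply \eqref{eq:claim} to each piece with a fixed small $s$ and sum. We obtain $e$ with $\|e\|_\infty\le C\|h\|_*$ and $\|h-Pe\|_*\le\|h\|_*/2$. Iteration proves the lemma.

To prove \eqref{eq:claim}, let $\sum_{l\in\Z}\Psi(2^{-l}\xi)=1$ be a smooth radial partition of unity with $\Psi$ supported in $\{1/2\le|\xi|\le2\}$. Put $h_l=\Psi(2^{-l}D)h$. For an integer $L\ge1$, to be chosen below, write $h=\sum_{l\le L}h_l+v$.

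\emph{Low frequencies.} Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi(0)>0$. By Poisson summation,
\[
\mu(k):=\sum_{j\in\Z}\frac12\int_{-1}^1\chi(t)e^{ijkt}\dd t=\frac\pi k\sum_{n\in\Z}\chi\Big(\frac{2\pi n}k\Big)>0,\qquad k>0.
\]
Thus $\mu(k)=\pi\chi(0)/k$ for $k\le2\pi$, while $\mu-\frac12\int\chi$ decays rapidly at infinity together with all its derivatives. Let $T_{\omega,l}$ be the convolution kernel with multiplier
\[
\Psi(2^{-l}\xi)\,\chi(\omega\cdot\xi/|\xi|)/\mu(|\xi|).
\]
After rescaling to the unit annulus, each derivative of this multiplier is $\mathrm{O}(2^l\wedge1)$, uniformly in $\omega$. Hence $\|T_{\omega,l}\|_{L^1}\le C(2^l\wedge1)$. The chain density
\[
e_l(x,\omega)=\sum_{j\in\Z}(T_{\omega,l}*h)(x+j\omega)
\]
therefore satisfies $|e_l|\le(2R+1)\|T_{\omega,l}\|_{L^1}\le CR(2^l\wedge1)$.

The variable $\omega\cdot\xi/|\xi|$ is uniformly distributed on $[-1,1]$, and the series defining $\mu$ converges absolutely and locally uniformly. Taking Fourier transforms term by term thus gives $Pe_l=h_l$. Consequently $e^{\mathrm{lo}}=\sum_{l\le L}e_l$ satisfies
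\[
\|e^{\mathrm{lo}}\|_\infty\le CRL,\qquad Pe^{\mathrm{lo}}=h-v.
\]

\emph{High frequencies.} We have $v=h-\Phi_L*h$, where $\Phi_L(x)=2^{3L}\Phi(2^Lx)$ for a fixed Schwartz function $\Phi$. It follows that $|Sv|\le CR$ and that $r=\M v$ satisfies
\[
|r|\le C_1\min\big(R,R^3\jp{x}^{-2}\big)
\]
for an absolute constant $C_1\ge1$. The multiplier of $\sum_{0<|j|\le J}M_j$ is $2\sum_{j=1}^J\sin(j|\xi|)/(j|\xi|)$, which is at most $C/|\xi|$ in modulus, uniformly in $J$. Since $\hat v$ vanishes on $\{|\xi|<2^L\}$, Plancherel's theorem and Fatou's lemma give
\[
\|r\|_{L^2}\le C2^{-L}R^{3/2}.
\]

Let $Q=(2C_1R^3/s)^2$, so that $\|r\1_{B_Q^c}\|_*\le s/2$. Apply Lemma \ref{lem:sparse} with $\delta=1/2$, $e=1$, $c=1+r\1_{B_Q}/(2C_1R)$ and tolerance $s/(4C_1R)$. Its hypothesis holds for some $L\le C\log(R/s)$. If $e'$ is the resulting density, then
\[
e^{\mathrm{lo}}+Sv-2C_1R\,(e'-1)
\]
satisfies \eqref{eq:claim}.
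\end{proof}

We now construct the waves. Let $H=\{\omega\in S^2:\omega_3>0\}$ and fix $z\in\R^3$. Every $x$ with $x_3\ne z_3$ can be written uniquely as $x=z+t\omega$ with $\omega\in H$ and $t\in\R$. For $k>0$ and a continuous, compactly supported $B:H\times\R/\Z\to\mathbb{C}$, define
\begin{equation}\label{eq:G}
G_{z,B,k}(x)=\frac{\sin^2(\pi t)}{t}\,\mathrm{Re}\big(e^{ikt}B(\omega,t)\big),
\end{equation}
and put $G_{z,B,k}=0$ on the plane $x_3=z_3$. This function is continuous and bounded in modulus by $C\|B\|_\infty\jp{x-z}^{-1}$.

\begin{lemma}\label{lem:wave}
Suppose that Assumption \ref{as} holds, and fix $z$, $B$ and $\eta>0$. For every sufficiently large $n$ there is $g\in\W$ with $|g-G_{z,B,k_n}|\le\eta\jp{x}^{-3/4}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $z$ and $B$. We may take $z=0$. By uniform approximation, we may also assume that $B$ is a trigonometric polynomial in $t$ with coefficients in $C_c^\infty(H)$. Write
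\[
A(\omega,t)=\sin^2(\pi t)B(\omega,t)=\sum_{|m|\le m_0}a_m(\omega)e^{2\pi imt},
\]
extended by zero to $\omega\in S^2$. Put $k=k_n$, $\kappa_m=k_{n+m}$ and
\[
U(x)=\sum_{|m|\le m_0}2i\kappa_m\int e^{i\kappa_mx\cdot\omega}a_m(\omega)\dd\omega.
\]
Then $\mathrm{Re}\,U\in\W$. By Assumption \ref{as}, $\epsilon_n=\max_m|\kappa_m-k-2\pi m|=\mathrm{o}(1/k)$.

For $|x|\ge1$, the estimate \eqref{eq:sp} gives
\[
\Big|U(x)-\frac{e^{ikt}A(\omega,t)}t\Big|\le\frac{C\min(1,\epsilon_n|x|)}{|x|}+\frac C{k|x|^2}\le C\big(\epsilon_n^{1/4}+k^{-1}\big)|x|^{-3/4}.
\]
For $|x|\le1$, replacing $\kappa_m$ by $k+2\pi m$ changes $U$ by $\mathrm{O}(k\epsilon_n)=\mathrm{o}(1)$, and produces
\[
2ik\int e^{ikx\cdot\theta}A(\theta,x\cdot\theta)\dd\theta+2\int e^{ikx\cdot\theta}(\partial_tA)(\theta,x\cdot\theta)\dd\theta.
\]
Because $A$ vanishes to second order at $t=0$, the two amplitudes have $C^4(S^2)$ norms $\mathrm{O}(|x|^2)$ and $\mathrm{O}(|x|)$, respectively. By \eqref{eq:sp}, the first term is $e^{ikt}A(\omega,t)/t+\mathrm{O}(1/k)$. The second is $\mathrm{O}(1/k)$, by \eqref{eq:sp} if $|x|\ge1/k$ and trivially otherwise. Taking $g=\mathrm{Re}\,U$ completes the proof.
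\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Write $1-f^2=Pe$ with $\inf e>0$. Let $D=B_{R+1}$ and put
\[
\varepsilon_1=\frac{\varepsilon}{24\,\mathrm{Leb}(D)},\qquad\delta=\min(\inf e,\varepsilon_1,1/2),\qquad\tau=\delta/4.
\]
The argument has five steps. We first select a part of $e$ that accounts for almost all the defect on $D$ and distribute it over finitely many pencils of lines. We then add random waves along these pencils, compute their moments, and finally restore admissibility.

\begin{proof}[Step 1: Splitting the defect]
Average $e$ over the group of rigid motions, against a continuous probability density supported near the identity. This group acts transitively on $\R^3\times S^2$, so the result is a continuous chain density $e_0$ with $\inf e\le e_0\le\sup e$. The operator $P$ commutes with rigid motions, and $f^2$ is continuous and $\mathrm{O}(\jp{x}^{-2})$. We can therefore arrange that
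\begin{equation}\label{eq:moll}
\|1-f^2-Pe_0\|_*\le\delta/(4C_*).
\end{equation}

Let $\beta\in(0,1/4)$ satisfy $2\beta\sup e\le\varepsilon_1$. Choose a continuous chain density $\zeta$ with values in $[0,1]$ such that:
\begin{itemize}
\item $\zeta=0$ if $|\omega_3|\le\beta$ or if the line $x+\R\omega$ misses $B_{R+2}$;
\item $\zeta=1$ if $|\omega_3|\ge2\beta$ and the line meets $D$.
\end{itemize}
Put $e_1=(e_0-\delta)\zeta$. Then
\begin{equation}\label{eq:split}
e_0-e_1\ge\delta,\qquad P(e_0-e_1)\le2\varepsilon_1\ \text{ on }D.
\end{equation}

Let $\varpi$ be a continuous, compactly supported probability density on $\R^3$ that is positive on $B_{R+3}$. The function
\[
\Lambda(x,\omega)=\int_\R\varpi(x-t\omega)\sin^4(\pi t)\dd t
\]
is a continuous chain density, bounded away from zero on the support of $e_1$. Hence $b=e_1/(2\pi\Lambda)$, taken to be zero where $e_1=0$, is a continuous chain density. With $x=z+t\omega$ and $\omega\in H$, define
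\[
V_z(x)=b(x,\omega)\,\frac{\sin^4(\pi t)}{t^2},
\]
and put $V_z=0$ on the plane $x_3=z_3$. Polar coordinates about $x$ give
\[
\int V_z(x)\varpi(z)\dd z=4\pi\int_Hb(x,\omega)\Lambda(x,\omega)\dd\omega=Pe_1(x).
\]
Moreover, $V_z(x)$ is jointly continuous, and for some $K_1$,
\[
f(x)^2+V_z(x)\le K_1\jp{x}^{-2},\qquad z\in\operatorname{supp}\varpi.
\]
Finally, set
\[
p_*(x)=\max\big(\tau,\,1-4K_1\jp{x}^{-2}\big),\qquad K_2=\sup_\gamma\prod_{y\in\gamma}p_*(y)^{-1},
\]
where the supremum is over all chains. Since $\jp{y}^{-2}$ is uniformly summable along chains, $K_2<\infty$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2: Choice of the centres]
Let $z_1,z_2,\dots$ be independent with density $\varpi$. The map $z\mapsto V_z$ is continuous from $\operatorname{supp}\varpi$ into the separable Banach space of continuous functions that are $\mathrm{o}(\jp{x}^{-3/2})$, normed by $\|\cdot\|_*$. The strong law of large numbers in this space \cite[Corollary 7.10]{LT} shows that, almost surely,
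\begin{equation}\label{eq:lln}
\Big\|\frac1M\sum_{i=1}^MV_{z_i}-Pe_1\Big\|_*\to0.
\end{equation}

Let $Z_i$ be the null set of points $x$ such that $x_3=(z_i)_3$ or $|x-z_i|\in\Z$. For $x=z_i+t\omega\notin Z_i$, write $\omega_i(x)=\omega$ and $\gamma_i(x)=x+\Z\omega$. These chains partition $\R^3\setminus Z_i$. We identify $\gamma_i(x)$ with the point $(\omega,t\bmod1)$ of $H\times\R/\Z$.

The map $x\mapsto x+\omega_i(x)$, extended by the identity on $Z_i$, is a Borel bijection that preserves null sets in both directions. Let $\sim_i$ be the orbit relation of the group generated by the first $i$ of these maps, with $\sim_0$ being equality. Its classes are countable. Define
\[
N_i=\{y\notin Z_i:\ y+j\omega_i(y)\sim_{i-1}y\text{ for some }j\ne0\}.
\]
Given $y$ and $z_1,\dots,z_{i-1}$, the direction $\omega_i(y)$ has no atoms, so $y\in N_i$ with probability zero. By Fubini's theorem, all the sets $N_i$ are almost surely null.

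Fix a realization of the centres for which this property and \eqref{eq:lln} hold. Let $\kappa$ be the absolute constant in \eqref{eq:xi} below. Choose $M$ so large that the norm in \eqref{eq:lln} is at most $\delta/(4C_*)$ and
\begin{equation}\label{eq:M}
\kappa\,(2K_1K_2/M)^{1/2}\le\tau/4.
\end{equation}
Put $v_i=V_{z_i}/M$ and $\bar c=1-f^2-\sum_{i\le M}v_i$. By \eqref{eq:moll}, \eqref{eq:split} and Lemma \ref{lem:inv}, there is a chain density $\bar e$ such that
\begin{equation}\label{eq:cbar}
\bar c=P\bar e,\qquad\bar e\ge\delta/2,\qquad\bar c\le3\varepsilon_1\ \text{ on }D.
\end{equation}

Call $x$ \emph{regular} if its $\sim_M$ class avoids $N_1\cup\dots\cup N_M$. Almost every point is regular. If $x\notin Z_i$ is regular and $i\le M$, then the points of $\gamma_i(x)$ are regular and pairwise inequivalent for $\sim_{i-1}$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3: The random waves]
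Let $w,\eta>0$ be parameters. On $S^2\times\R/\Z$ choose finitely many continuous real functions $\chi_\alpha$ with $\sum_\alpha\chi_\alpha^2=1$, whose supports have diameter less than $w$ and overlap at most an absolute number of times. Let $\theta_{i,\alpha}$ be independent and uniform on $\{\pm1,\pm\sqrt{-1}\}$, and put $\xi_i=\sum_\alpha\theta_{i,\alpha}\chi_\alpha$ for $i\le M$. The underlying probability space is finite, and at every point
\begin{equation}\label{eq:xi}
|\xi_i|\le\kappa,\qquad\E\xi_i=\E\xi_i^2=0,\qquad\E|\xi_i|^2=1.
\end{equation}

Define $\varphi(v)=\min\big(1,2(1-\tau-v^2)_+\big)$. Then $\varphi(v)=1$ for $|v|\le1/2$, $\varphi(v)=0$ for $v^2\ge1-\tau$, and $\varphi(v)\ge1-\tau-v^2$.

We construct continuous random functions $F_0=f,F_1,\dots,F_M$ recursively. Given $F_{i-1}$, put
\[
p_i(y)=\max\big(\E\varphi(F_{i-1}(y)),\,p_*(y)\big),\qquad\Pi_i(\gamma)=\prod_{y\in\gamma}\frac{\varphi(F_{i-1}(y))}{p_i(y)}\le K_2.
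\]
With $\gamma=z_i+(t+\Z)\omega$, let
\[
B_i(\omega,t)=\big(2b(\gamma)\Pi_i(\gamma)/M\big)^{1/2}\xi_i(\omega,t),\qquad G_i=G_{z_i,B_i,k_{n_i}},\qquad F_i=F_{i-1}+G_i.
\]
The index $n_i$ is specified below.

By \eqref{eq:M}, $|G_i|\le(\tau/4)\jp{x}^{-1}$. Hence
\begin{equation}\label{eq:decay}
|F_i|\le K_3\jp{x}^{-1},\qquad K_3=\sqrt{K_1}+M.
\end{equation}
In particular, all factors of $\Pi_i$ with $|y|>2K_3$ equal one. Thus $B_i$ is continuous, and it has compact support in $H\times\R/\Z$.

As $B_i$ has only finitely many realizations, Lemma \ref{lem:wave} provides a deterministic index $n_i$ such that, for each realization, some $g_i\in\W$ satisfies $|g_i-G_i|\le(\eta/M)\jp{x}^{-3/4}$. We put $F=F_M$ and $f'=f+\sum_{i\le M}g_i\in\W$, so that
\begin{equation}\label{eq:close}
|f'-F|\le\eta\jp{x}^{-3/4}.
\end{equation}

If $F_{i-1}(x)^2\ge1-\tau$, then $G_i(x)=0$, because $x$ belongs to its own chain. Otherwise $|F_i(x)|\le\sqrt{1-\tau}+\tau/4\le1-\tau/4$. Since $f^2\le1-\delta$, induction gives
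\begin{equation}\label{eq:room}
1-F^2\ge\tau/4\quad\text{everywhere}.
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 4: Independence and moments]
The value $F_i(x)$ is determined by $F_{i-1}(x)$ and, if $x\notin Z_i$, by $\xi_i(\gamma_i(x))$ and the values $F_{i-1}(y)$ for $y\in\gamma_i(x)\cap B_{2K_3}$. By induction, $F_i(x)$ is a function of the variables $\xi_l(\gamma_l(y))$, where $l\le i$ and $y\notin Z_l$ ranges over a finite subset of the $\sim_i$ class of $x$. This subset does not depend on $w$, $\eta$ or the indices $n_l$.

Inequivalent points involve different chains of each pencil. Moreover, the values of $\xi_l$ on two sets at distance more than $w$ are independent. We conclude that:
\begin{quote}
(I) If $x_1,\dots,x_n$ are pairwise inequivalent for $\sim_i$, then $F_i(x_1),\dots,F_i(x_n)$ are independent for all sufficiently small $w$.
\end{quote}

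The field $\xi_i$ is independent of $\xi_1,\dots,\xi_{i-1}$. By \eqref{eq:xi}, the $G_i(x)$ are therefore martingale differences, and $\E G_i(x)^2=v_i(x)\,\E\Pi_i(\gamma_i(x))$ for $x\notin Z_i$. On $Z_i$ both $G_i$ and $v_i$ vanish. We claim that, for every regular $x$ and all sufficiently small $w$ (depending on $x$),
\begin{equation}\label{eq:var}
\E G_i(x)^2=v_i(x),\qquad i=1,\dots,M.
\end{equation}

Suppose that this is known at all regular points for the indices less than $i$, and let $x\notin Z_i$ be regular. For each of the finitely many $y\in\gamma_i(x)\cap B_{2K_3}$ and small $w$,
\[
\E F_{i-1}(y)^2=f(y)^2+\sum_{l<i}v_l(y)\le\min\big(1-\delta/2,\,K_1\jp{y}^{-2}\big).
\]
The properties of $\varphi$ and Chebyshev's inequality give $\E\varphi(F_{i-1}(y))\ge p_*(y)$. Hence $p_i(y)=\E\varphi(F_{i-1}(y))$, and each factor of $\Pi_i(\gamma_i(x))$ has mean one. The factors are independent for small $w$, by (I) and the regularity of $x$. This proves \eqref{eq:var}.

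Consequently, for regular $x$ and small $w$,
\begin{equation}\label{eq:mom}
\E F(x)=f(x),\qquad\E\big(1-F(x)^2\big)=\bar c(x),\qquad\E\big(F(x)-f(x)\big)^2\le1-f(x)^2.
\end{equation}
Almost every pair of points is inequivalent for $\sim_M$. Dominated convergence, together with (I), \eqref{eq:cbar} and \eqref{eq:mom}, gives the following as $w\to0$:
\begin{equation}\label{eq:lim}
\begin{gathered}
\limsup\E\int_D(1-F^2)\dd x\le\frac\varepsilon8,\qquad\limsup\E\int_{B_R}(F-f)^2\dd x\le\int_{B_R}(1-f^2)\dd x,\\
\E\Big(\int\psi_a(F-f)\dd x\Big)^2\to0,\qquad a=1,\dots,q.
\end{gathered}
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 5: Restoring admissibility]
For $N\ge1$, put $\rho=(1-F^2)/\bar c$ on $B_N$ and $\rho=1$ elsewhere. Define
\[
c^\sharp=\rho\,\bar c,\qquad e^\sharp(x,\omega)=\bar e(x,\omega)\prod_{j\in\Z}\rho(x+j\omega).
\]
By \eqref{eq:cbar}, \eqref{eq:decay} and \eqref{eq:room},
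\[
\tau/4\le\rho\le2/\delta,\qquad|\rho-1|\le(2/\delta)(K_1+K_3^2)\jp{x}^{-2}.
\]
The products of $\rho$ along chains are therefore bounded above and away from zero. Hence there is $\delta_\sharp\in(0,1/2]$, \emph{independent of $N$, $\eta$, $w$ and the realization}, such that $c^\sharp$ and $e^\sharp$ take values in $[\delta_\sharp,1/\delta_\sharp]$. Put
\[
s=\delta_\sharp^3/(12C_*).
\]

We have
\[
1-f'^2-c^\sharp=(F^2-f'^2)+(1-F^2-\bar c)\1_{B_N^c}.
\]
By \eqref{eq:decay} and \eqref{eq:close}, the $\|\cdot\|_*$ norm of this function is at most $\eta(2K_3+\eta)+(K_1+K_3^2)N^{-1/2}$. Fix $N$ large and $\eta$ small so that
\begin{equation}\label{eq:e1}
\|1-f'^2-c^\sharp\|_*\le s.
\end{equation}
We also take $\eta$ so small that passing from $F$ to $f'$ changes each of the integrals in \textbf{i.}--\textbf{iii.} by at most $\varepsilon/4$.

Next, consider
\[
r(x)=c^\sharp(x)-Pe^\sharp(x)=\rho(x)\int\bar e(x,\omega)\big(1-Y(x,\omega)\big)\dd\omega,\qquad Y(x,\omega)=\prod_{j\ne0}\rho(x+j\omega).
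\]
The integrand is uniformly bounded, and it vanishes unless $x+\R\omega$ meets $B_N$. Thus $|r|\le K_4\jp{x}^{-2}$, with $K_4$ independent of $w$ and of the realization. Fix $Q\ge2$ so that
\begin{equation}\label{eq:e2}
\|r\1_{B_Q^c}\|_*\le s.
\end{equation}

For almost every $(x,\omega,\omega')$, the points $x+j\omega$ and $x+j\omega'$, $j\ne0$, are regular and pairwise inequivalent for $\sim_M$. For two points on the same chain, this follows by taking one of them as a new variable $y$: the class of $y$ is countable, so it contains $y+l\omega$, $l\ne0$, for only countably many $\omega$. For points on different chains, fix $(x,\omega)$ and vary $\omega'$.

Only finitely many of these points lie in $B_N$. By (I) and \eqref{eq:mom}, the variables $Y(x,\omega)$ and $Y(x,\omega')$ are then independent with mean one, once $w$ is small. Since $\rho\le2/\delta$, we may remove the factor $\rho(x)$, expand the square and use dominated convergence to obtain
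\begin{equation}\label{eq:r}
\E\int_{B_Q}r^2\dd x\to0\qquad(w\to0).
\end{equation}

By \eqref{eq:lim}, \eqref{eq:r} and Markov's inequality, for small $w$ there is a realization satisfying
\begin{gather*}
\int_D(1-F^2)\dd x\le\frac\varepsilon2,\qquad\int_{B_R}(F-f)^2\dd x\le4\int_{B_R}(1-f^2)\dd x,\\
\max_a\Big|\int\psi_a(F-f)\dd x\Big|\le\frac\varepsilon2,\qquad\|r\1_{B_Q}\|_{L^2}\le(\delta_\sharp s/Q)^{C_0}.
\end{gather*}
Indeed, each of the first two inequalities fails with probability at most $1/4+\mathrm{o}(1)$, and the other two fail with probability $\mathrm{o}(1)$. For this realization $f'$ satisfies \textbf{i.}--\textbf{iii.}

It remains to check that $f'$ is admissible. The function $c=Pe^\sharp+r\1_{B_Q}$ equals $c^\sharp$ on $B_Q$ and $Pe^\sharp$ elsewhere, so its values lie in $[\delta_\sharp,1/\delta_\sharp]$. Lemma \ref{lem:sparse} gives a chain density $e'\ge\delta_\sharp^3/2$ with $\|c-Pe'\|_*\le s$. Combining this with \eqref{eq:e1} and \eqref{eq:e2}, we get
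\[
\|1-f'^2-Pe'\|_*\le3s=\delta_\sharp^3/(4C_*).
\]
By Lemma \ref{lem:inv}, the remaining error equals $Pe''$ for a chain density with $|e''|\le\delta_\sharp^3/4$. Therefore $1-f'^2=P(e'+e'')$ and $e'+e''\ge\delta_\sharp^3/4$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:ball} and \ref{thm:spec}}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Take $c_0=(2C_*)^{-1/2}$. By Lemma \ref{lem:inv}, $u^2=Pe$ with $|e|\le1/2$. Thus $1-u^2=P(1-e)$, and $f_0=u$ is admissible.

For $m\ge1$, obtain $f_m$ from $f_{m-1}$ by applying Proposition \ref{prop} with $R=m$ and with $\varepsilon4^{-m}$ in place of $\varepsilon$. Then $|f_m|\le1$ and
\[
\int_{B_{m+1}}(1-f_m^2)\dd x\le\varepsilon4^{-m},\qquad\int_{B_{m+1}}(f_{m+1}-f_m)^2\dd x\le5\varepsilon4^{-m}.
\]
Hence $(f_m)$ converges in $L^2_{\mathrm{loc}}$ to a function $f$ with $f^2=1$ almost everywhere. We modify $f$ on a null set so that it takes only the values $\pm1$.

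The sequence is bounded, so it also converges in the weak$^*$ topology of $L^\infty$. Summing \textbf{iii.} over $m$ gives the required bounds for $\int\psi_a(f-u)\dd x$. Finally, the Fourier transform of each $f_m$ is supported in the closed set $\bigcup_n\{|\xi|=k_n\}$, and this property passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
By scaling, assume that $r=1/2$. The Fourier transform of the indicator of the centred ball of this radius in $\R^d$ is a multiple of $|\xi|^{-d/2}J_{d/2}(|\xi|/2)$. It vanishes when $|\xi|=k_n:=2j_{d/2,n}$, and these radii satisfy Assumption \ref{as} by Example \ref{ex}.

Regard functions on $\R^3$ as functions on $\R^3\times\R^{d-3}$ that do not depend on the second variable. Each element of $\W$ is then a superposition of plane waves in $\R^d$ whose wave numbers are among the $k_n$. It therefore has integral zero over every ball of radius $1/2$.

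Let $f$ be given by Theorem \ref{thm:spec} with $u=0$. Convergence in $L^2_{\mathrm{loc}}(\R^3)$ implies convergence in $L^1$ on each ball of $\R^d$. Thus $f$ also has integral zero over every ball of radius $1/2$, and $A=\{f=1\}\times\R^{d-3}$ is the required set.
\end{proof}

\section*{Appendix: Stationary phase on the sphere}

For $a\in C^4(S^2)$, $k>0$ and $x=r\hat x$ with $r>0$ and $\hat x\in S^2$, we have
\begin{equation}\label{eq:sp}
2ik\int e^{ikx\cdot\omega}a(\omega)\dd\omega=\frac{e^{ikr}a(\hat x)-e^{-ikr}a(-\hat x)}r+\mathrm{O}\Big(\frac{\|a\|_{C^4}}{kr^2}\Big),\tag{A.1}
\end{equation}
with an absolute implied constant.

To see this, let $\bar a(s)$ be the mean of $a$ over the circle $\{\omega\cdot\hat x=s\}$, so that $\bar a(\pm1)=a(\pm\hat x)$. Near either pole, this mean is an even $C^4$ function of the radius $\sqrt{1-s^2}$ of the circle, and hence a $C^2$ function of $1-s^2$. It follows that $\|\bar a\|_{C^2[-1,1]}\le C\|a\|_{C^4}$. The left side of \eqref{eq:sp} equals
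\[
ik\int_{-1}^1e^{ikrs}\bar a(s)\dd s=\frac1r\Big[e^{ikrs}\bar a(s)\Big]_{s=-1}^{s=1}-\frac1r\int_{-1}^1e^{ikrs}\bar a'(s)\dd s.
\]
A second integration by parts bounds the last integral by $C\|\bar a\|_{C^2}/(kr)$.

\begin{thebibliography}{99}
\bibitem{Ale} A. B. Aleksandrov. The existence of inner functions in the ball. \emph{Mat. Sb.} 118 (1982).
\bibitem{BSW} A. Borichev, M. Sodin and B. Weiss. Spectra of stationary processes on $\Z$. In \emph{50 Years with Hardy Spaces}, Birkh\"auser, 2018.
\bibitem{BST} L. Brown, B. M. Schreiber and B. A. Taylor. Spectral synthesis and the Pompeiu problem. \emph{Ann. Inst. Fourier} 23 (1973).
\bibitem{Cha} L. Chakalov. Sur un probl\`eme de D. Pompeiu. \emph{Annuaire Univ. Sofia Fac. Phys.-Math.} 40 (1944).
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).
\bibitem{JM} S. Jackson and R. D. Mauldin. On a lattice problem of H. Steinhaus. \emph{J. Amer. Math. Soc.} 15 (2002).
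\bibitem{Joh} F. John. \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}. Interscience, 1955.
\bibitem{KP} S. V. Kislyakov and P. S. Perstneva. Indicator functions with uniformly bounded Fourier sums and large gaps in the spectrum. \emph{J. Fourier Anal. Appl.} 27 (2021).
\bibitem{KW} M. N. Kolountzakis and T. Wolff. On the Steinhaus tiling problem. \emph{Mathematika} 46 (1999).
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lya} A. A. Lyapunov. Sur les fonctions-vecteurs compl\`etement additives. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 4 (1940).
\bibitem{NO} F. Nazarov and A. Olevskii. A function with support of finite measure and ``small'' spectrum. In \emph{50 Years with Hardy Spaces}, Birkh\"auser, 2018.
\bibitem{Pom} D. Pompeiu. Sur certains syst\`emes d'\'equations lin\'eaires et sur une propri\'et\'e int\'egrale des fonctions de plusieurs variables. \emph{C. R. Acad. Sci. Paris} 188 (1929).
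\bibitem{Rod} V. R\"odl. On a packing and covering problem. \emph{European J. Combin.} 6 (1985).
\bibitem{Tha} S. Thangavelu. Spherical means and CR functions on the Heisenberg group. \emph{J. Anal. Math.} 63 (1994).
\bibitem{Vol} V. V. Volchkov. \emph{Integral Geometry and Convolution Equations}. Kluwer, 2003.
\bibitem{Wat} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}, second edition. Cambridge University Press, 1944.
\bibitem{Zal} L. Zalcman. Analyticity and the Pompeiu problem. \emph{Arch. Rational Mech. Anal.} 47 (1972).
\end{thebibliography}

\end{document}
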